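# Exact Readout of the Hamiltonian from Deep Generative Models at Finite Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion model trained on equilibrium snapshots can reproduce the statistics of a many-body system. Must it then contain the Hamiltonian, and how accurately can the couplings be read out? Xi and Chen gave numerical evidence for one architecture on a frustrated $O(3)$ chain near zero noise. We prove a recovery theorem for every architecture and every classical Heisenberg model, at any positive temperature and noise level $t$. For Gaussian noise, the optimal denoiser obeys an exact equation that is linear in the clean couplings. A convex fit to this equation returns the coupling matrix, on its absolute scale, with squared error at most $C\Lambda(1+t\Lambda)^3$ times the network's excess loss. Here $\Lambda-1$ bounds the local field in units of temperature, and $C$ is independent of system size. The readout has no finite-noise bias, and the number of snapshots it needs does not depend on the accuracy sought. For spherical Brownian noise we prove the same bound up to a factor of the graph degree. In both cases the dependence on temperature and on bounded noise is optimal.

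---

Diffusion models learn the score of a noised data distribution [1–3], and the score of a Gibbs distribution is a force. This suggests that a well-trained model holds the microscopic interactions. Xi and Chen [4] tested the idea on a frustrated spin chain. They read a dense scalar matrix inside an equivariant network at $t=10^{-4}$ and found Pearson correlation $0.993$ with the true couplings. The comparison used a fitted scale, about which the six coupling classes scattered by 18%. Their identifiability argument concerns a six-parameter family at zero noise and rests on a numerically evaluated Gram matrix.

Three obstacles separate this evidence from a theorem. First, internal coefficients are not determined by the score. Second, a network is trained at positive noise, where its target is no longer the physical force; in molecular applications the readout noise is therefore tuned [5]. Third, training controls only a mean-square error, which a readout might amplify with system size or inverse temperature.

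Earlier theory mostly fits a parametric model to data. For clean samples there are asymptotic [6,7] and finite-sample [8] analyses of score matching, and estimators built on Schwinger–Dyson equations [9]. Parametric estimation with diffusion losses is studied in Refs. [10,11]. The closest result we know on reading an arbitrary trained network is that of Kwon *et al.* [12]. They recover the interaction graph of a nonparametric density in fixed dimension, using scores on a range of noise levels whose lower end tends to zero.

We remove all three obstacles for Heisenberg models. We use the network at one noise level, which need not be small, and recover the values of all couplings with a size-independent error constant. No mixing or correlation-decay assumption is made, so ordered and glassy phases are included. All results are analytical.

**Physical Model and Score Error.** — Consider $N\ge2$ unit spins $S_i\in\mathbb S^2$ with

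$$
p^K(S)\propto\exp\Big(\sum_{i<j}K_{ij}\,S_i\cdot S_j\Big),\qquad K=\beta J. \tag{1}
$$

Let $\mathcal K$ be the convex set of symmetric matrices with zero diagonal and $\max_i\sum_j|K_{ij}|\le\lambda$, where $\lambda>0$ is known. Such matrices have operator norm at most $\lambda$. Let $\mathcal K_d\subset\mathcal K$ consist of those with at most $d\ge1$ nonzero entries per row. The graph is unknown. Every sequence of Ref. [4] gives a matrix in $\mathcal K_4$ with $\lambda=58$, and our results apply to each sequence separately.

We treat two forward processes. *Gaussian noise* is $y=S+\sqrt t\,z$, with $z$ standard normal in $\mathbb R^{3N}$. *Spherical noise*, the choice of Ref. [4] for spins, runs Brownian motion with generator $\Delta/2$ on each sphere for time $t$. In either case $p_t^K$ is the density of $y$ and $s^K=\nabla\log p_t^K$ is its score.

A network is any measurable vector field $s_\theta$. It need not be equivariant, smooth or a gradient. Its score error

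$$
\mathcal E=\mathbb E_{y\sim p_t^K}\|s_\theta(y)-s^K(y)\|^2 \tag{2}
$$

equals the excess of its denoising score matching loss over the minimum [2]. We write

$$
\Lambda=1+\lambda,\qquad \Theta=1+t\Lambda,\qquad \Gamma=\Lambda\Theta^3 .
$$

Throughout, $0<t\le t_0$ for an arbitrary fixed $t_0$, and the positive constants $c,C$ depend only on $t_0$. We use the tangent projector $\Pi_i=I-S_iS_i^{\mathsf T}$, the rotation generator $L_i=S_i\times\nabla_i$, and the notation $(KS)_i=\sum_jK_{ij}S_j$.

**Gauge Freedom of the Scalar Matrix.** — The architecture of Ref. [4] outputs $s_{\theta,i}=\Pi_i\sum_jW_{ij}(S)S_j$, with $W$ symmetric, $O(3)$ invariant and zero on the diagonal. For $N\ge4$ the score places no constraint on the mean of $W$.

To see this, take four spins and write $[ijk]=S_i\cdot(S_j\times S_k)$. The coefficients $\alpha=([234],-[134],[124],-[123])$ satisfy $\sum_k\alpha_kS_k=0$. Hence the invariant functions $\omega_{ij}=\alpha_i\alpha_j$, $i\ne j$, obey

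$$
\Pi_i\sum_{j\ne i}\omega_{ij}S_j=-\alpha_i^2\,\Pi_iS_i=0 .
$$

Each $\omega_{ij}$ is odd in $S_i$ and $S_j$ and even in the other two spins, so the six functions are linearly independent. Regard $\omega$ as a vector in $\mathbb R^6$. Under any positive density, $\Sigma=\mathbb E\,\omega\omega^{\mathsf T}$ is then invertible. For any $Z\in\mathbb R^6$, adding $(\omega^{\mathsf T}\Sigma^{-1}Z)\,\omega$ to $W$ preserves the score and shifts $\mathbb EW$ by $Z$. Repeating this over quadruples produces any prescribed mean.

These null directions are the self-stresses of rigidity theory [13], and central-force decompositions have the same ambiguity [14]. They do not contradict the observations of Ref. [4], but they show that a small loss alone cannot explain them. We therefore use only the network's output.

**Exact Readout at Finite Noise.** — Take Gaussian noise. Given $y$, the spins follow Eq. (1) with added external fields $y_i/t$. Let $m_i(y)=\mathbb E[S_i|y]$. Tweedie's formula [15] and its derivative give

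$$
m=y+t\,s^K,\qquad t\,\frac{\partial m_k^b}{\partial y_i^a}=\mathrm{Cov}(S_i^a,S_k^b\,|\,y).
$$

The integral of $L_i$ applied to the posterior density vanishes, so the mean torque on spin $i$ is zero:

$$
\mathbb E\big[S_i\times\big((KS)_i+y_i/t\big)\,\big|\,y\big]=0 .
$$

This is a rotational form of the target score identity [16]. Combining the two displays gives a closed equation for the denoiser,

$$
\frac1t\,y_i\times m_i=\sum_{k\ne i}K_{ik}\big(m_i\times m_k+t\,\nabla_i\times m_k\big), \tag{3}
$$

where $\nabla_i\times$ is the curl in $y_i$. The bracket equals $\mathbb E[S_i\times S_k|y]$. Equation (3) holds for every $y$ and $t$, and it contains the clean couplings.

A mean-square error does not control derivatives, so we average before inserting a network. Let $\langle\cdot\rangle_x$ be the average over $y\sim\mathcal N(x,\tfrac t2I)$, and define

$$
B_i(x)=\frac1t\langle y_i\times m_i\rangle_x,\qquad
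A_{ik}(x)=\big\langle\big(m_i+2(y_i-x_i)\big)\times m_k\big\rangle_x . \tag{4}
$$

Gaussian integration by parts turns Eq. (3) into

$$
B_i(x)=\sum_{k\ne i}K_{ik}A_{ik}(x)\qquad\text{for every }x\in\mathbb R^{3N}. \tag{5}
$$

This is a linear regression with no noise term.

Now take $M$ independent equilibrium snapshots and form probes $x^{(n)}=S^{(n)}+\sqrt{t/2}\,z^{(n)}$. Half of the noise is in the probe and half in the average, so each network query has exactly the training distribution $p_t^K$. Let $m_{\theta,i}$ be $y_i+ts_{\theta,i}$ projected onto the unit ball, and let $A^\theta,B^\theta$ be given by Eq. (4) with $m_\theta$ in place of $m$. The residual of a candidate $K'$ at site $i$ is

$$
R_i(K')^2=\frac1M\sum_{n=1}^M
\frac{\big|B_i^\theta(x^{(n)})-\sum_kK'_{ik}A^\theta_{ik}(x^{(n)})\big|^2}{1+|x_i^{(n)}|^2}. \tag{6}
$$

We treat the Gaussian averages as exact. Computing them more precisely costs network evaluations but no further data.

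**Stability and Emergent Locality.** — Let $\widehat{\mathcal E}=M^{-1}\sum_n\langle\|s_\theta-s^K\|^2\rangle_{x^{(n)}}$ be the score error around the probes. If the snapshots were not used in training, its expectation is $\mathcal E$.

**Theorem 1.** *Let the noise be Gaussian, $K\in\mathcal K$ and $0<\delta\le1/2$. Each statement below holds with probability at least $1-\delta$ over the probes, simultaneously for all networks.*

*(a) If $M\ge C\Lambda\Theta N\log(N/\delta)$, every minimizer $\widehat K$ of $\sum_iR_i(K')^2$ over $\mathcal K$ satisfies*

$$
\|\widehat K-K\|_F^2\le C\,\Gamma\,\widehat{\mathcal E}. \tag{7}
$$

*(b) If $K\in\mathcal K_d$ and $M\ge C(d\Lambda\Theta)^2\log(N/\delta)$, every minimizer of $\sum_i[R_i(K')+\mu\|K'_i\|_1]$ over $\mathcal K$ satisfies*

$$
\frac1N\sum_i\|\widehat K_i-K_i\|_2\le C\sqrt{\Gamma\,\widehat{\mathcal E}/N}. \tag{8}
$$

*Here $K_i$ is the $i$th row, and $\mu=c(d\Lambda\Theta)^{-1/2}$ is specified in S2.*

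Both programs are convex, and the second is a square-root lasso [17]. The proof is in Supplemental Material S1 and S2.

Neither bound has a bias term or an $M^{-1/2}$ term. An exact network yields exactly $K$, from $O(\log N)$ snapshots at fixed degree and temperature. Finitely many snapshots alone cannot do this, because their law depends continuously on $K$. The precision therefore comes from the network.

Locality and configuration independence follow from Eq. (7). The total squared weight of $\widehat K$ on noninteracting pairs is at most $C\Gamma\widehat{\mathcal E}$, although program (a) is told nothing about range or graph. Readouts from different sets of snapshots agree to within the sum of their errors.

**Identifiability under Spherical Diffusion.** — At zero noise, S1 gives

$$
\mathbb E_{p^K}\|\nabla\log p^K-\nabla\log p^{K'}\|^2\ge\frac{\|K-K'\|_F^2}{4\Lambda}. \tag{9}
$$

This replaces the numerical Gram-matrix check of Ref. [4] by an explicit bound on all $N(N-1)/2$ couplings. At positive spherical noise the score is nonlinear in $K$ and Eq. (3) is unavailable. The loss nevertheless grows quadratically away from the true Hamiltonian.

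**Theorem 2.** *For spherical noise and all $K,K'\in\mathcal K_d$,*

$$
\|K-K'\|_F^2\le C\,d\,\Gamma\;\mathbb E_{p_t^K}\|s^K-s^{K'}\|^2. \tag{10}
$$

*Moreover, let $\widehat K\in\mathcal K_d$ be a least-squares fit of $s^{K'}$ to $s_\theta$ on $M$ independent noised snapshots, and let $\widehat{\mathcal E}$ be the network's mean squared score error on them. If $M$ exceeds a fixed polynomial in $N$, $\Lambda$ and $\log(1/\delta)$, then with probability at least $1-\delta$, for all networks, $\|\widehat K-K\|_F^2\le Cd\,\Gamma\widehat{\mathcal E}$.*

The proof is in S3 and S4. It covers the forward process, architecture and Hamiltonians of the spin experiment in Ref. [4], whichever gauge training selects.

**Optimality and the Choice of Noise.** — No other readout improves on $\Gamma$.

**Theorem 3.** *Fix either kind of noise and any $N$, $\lambda$, $t$ and finite $M$. Suppose a procedure has $M$ snapshots and unrestricted access to $s_\theta$ at noise $t$. If it guarantees $\|\widehat K-K\|_F^2\le\Gamma'\mathcal E$ with probability at least $2/3$ for every $K\in\mathcal K_1$ and every network, then $\Gamma'\ge c\,\Gamma$.*

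The proof is in S5. By Markov's inequality, Theorem 1(a) gives such a guarantee with $\Gamma'=C\Gamma$, and Theorem 2 gives one with $\Gamma'=Cd\,\Gamma$.

This identifies the best noise level for a worst-case readout. With the weighted loss $t\mathcal E$ used in Ref. [4], the amplification factor is

$$
\frac\Gamma t=\Lambda^2\,\frac{(1+t\Lambda)^3}{t\Lambda}.
$$

It is smallest when $t\Lambda$ is of order one and diverges as $t\to0$. At equal weighted excess loss, the zero-noise limit is thus a poor place to read the Hamiltonian. For comparison, the readout of Ref. [4] has $t\Lambda\approx0.006$.

**Conclusion.** — For classical Heisenberg models, a small denoising error at a single noise level forces a network to encode the Hamiltonian. The squared coupling error is controlled by the factor $\Lambda(1+t\Lambda)^3$, uniformly in system size, and this factor is optimal. For Gaussian noise a convex program attains it.

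We do not prove that training reaches a small loss. For spherical noise we have not shown that the fit can be computed efficiently or that the factor $d$ is needed. Molecular potentials of mean force, the second example of Ref. [4], lie outside our analysis.

## S1. Fluctuations of the Torque

Fix a site $i$ and a vector $v\in\mathbb R^N$ with $v_i=0$. Put $h=\sum_jv_jS_j$ and $\mathcal G=\mathbb E_{p^K}|S_i\times h|^2$. We show that

$$
|v|^2\le4\Lambda\,\mathcal G,\qquad \mathbb E|h|^2\le\tfrac32\Lambda\,\mathcal G. \tag{11}
$$

Summing the first inequality over the rows of $K-K'$ gives Eq. (9).

The first bound uses integration by parts as in Mermin's classical Bogoliubov inequality [18]. Condition on $S_i$ and take a unit vector $e\perp S_i$. Define $V=\sum_jv_j(\Pi_je)\cdot\nabla_j$. Since $\operatorname{div}(\Pi_je)=-2e\cdot S_j$, every smooth $F$ satisfies $\mathbb E[VF]=\mathbb E[F\xi]$, where

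$$
\xi=\sum_jv_j\big(2e\cdot S_j-\Pi_je\cdot(KS)_j\big).
$$

Differentiating once more,

$$
V\xi=\sum_jv_j^2\Big[2|\Pi_je|^2+\big(|\Pi_je|^2S_j+(e\cdot S_j)\Pi_je\big)\cdot(KS)_j\Big]
-\sum_{j,k}v_jv_kK_{jk}\,\Pi_je\cdot\Pi_ke .
$$

The vector in round brackets has length $|\Pi_je|\le1$. Hence $\mathbb E\xi^2=\mathbb E[V\xi]\le2\Lambda|v|^2$.

Apply this to an orthonormal pair $e_1,e_2\perp S_i$. We have

$$
\sum_{a=1}^2V_a(e_a\cdot h)=\sum_jv_j^2\big(1+(S_i\cdot S_j)^2\big)\ge|v|^2,\qquad
\sum_{a=1}^2(e_a\cdot h)^2=|S_i\times h|^2 .
$$

Cauchy–Schwarz gives $|v|^4\le4\Lambda|v|^2\,\mathbb E[|S_i\times h|^2\mid S_i]$. Averaging over $S_i$ proves the first bound.

For the second, condition on all spins except $S_i$. Then $S_i$ has a von Mises–Fisher law with concentration $\kappa\le\lambda$. Its second-moment matrix has eigenvalues $a,a,1-2a$, where

$$
\frac1a=\frac{\kappa I_{1/2}(\kappa)}{I_{3/2}(\kappa)}=3+\frac{\kappa I_{5/2}(\kappa)}{I_{3/2}(\kappa)}\in[3,\,3+\kappa]
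$$

by the recurrence for modified Bessel functions. The conditional mean of $|S_i\times h|^2$ is therefore at least $2a|h|^2\ge2|h|^2/(3\Lambda)$.

## S2. Stability of the Gaussian Readout

**Conditioning of the regression.** With $v$ as in S1 and $x$ a probe, we claim

$$
\mathbb E\,\frac{|\sum_kv_kA_{ik}(x)|^2}{1+|x_i|^2}\ge\gamma|v|^2,\qquad\gamma=\frac c{\Lambda\Theta}. \tag{12}
$$

Extend $u(S)=S_i\times\sum_kv_kS_k$ to $\mathbb R^{3N}$ as a polynomial. It is affine in each site, so adding independent centered noise to each site preserves its mean. Let $U(y)=\mathbb E[u(S)|y]$. Then $\sum_kv_kA_{ik}(x)=\langle U\rangle_x$.

Write $x=S+\sqrt{t/2}\,z$ and $y=x+\sqrt{t/2}\,z'$, and take the test vector $\phi=u(2x-S)$. Here $2x-S=y+\sqrt{t/2}\,(z-z')$, and $z-z'$ is independent of $(S,y)$. Thus $\mathbb E[\phi|S,y]=u(y)$, and

$$
\mathbb E[\phi\cdot\langle U\rangle_x]=\mathbb E[\phi\cdot U(y)]=\mathbb E[u(y)\cdot U(y)]=\mathbb E[u(y)\cdot u(S)]=\mathcal G .
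$$

Also $\phi=(S_i+\sqrt{2t}\,z_i)\times(h+\sqrt{2t}\sum_kv_kz_k)$ and $|x_i|\le1+\sqrt{t/2}\,|z_i|$. Gaussian moments and Eq. (11) give

$$
\mathbb E\big[(1+|x_i|^2)|\phi|^2\big]\le C\big(\mathcal G+t\,\mathbb E|h|^2+t|v|^2\big)\le C\Theta\,\mathcal G .
$$

By Cauchy–Schwarz, the left side of Eq. (12) is at least $\mathcal G/(C\Theta)$. Equation (11) now proves the claim.

**Effect of network error.** Put $\varepsilon=m_\theta-m$. Since $|m_i|\le1$, the projection gives $|\varepsilon_i|\le t|s_{\theta,i}-s_i^K|$. For $K'\in\mathcal K$, replacing $m$ by $m_\theta$ changes $B_i-\sum_kK'_{ik}A_{ik}$ by

$$
\Big\langle \frac1t\,y_i\times\varepsilon_i-\varepsilon_i\times(K'm_\theta)_i-\big(m_i+2(y_i-x_i)\big)\times(K'\varepsilon)_i\Big\rangle_x .
$$

The length of this vector is at most

$$
\Big(\frac{\sqrt{|x_i|^2+3t/2}}{t}+\lambda\Big)\langle|\varepsilon_i|^2\rangle_x^{1/2}
+(1+\sqrt{6t})\,\langle|(K'\varepsilon)_i|^2\rangle_x^{1/2}.
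$$

Let $\pi_i(K')$ be the norm of this change in the weighted empirical norm of Eq. (6). Since $\|K'\varepsilon\|\le\lambda\|\varepsilon\|$,

$$
\sum_i\pi_i(K')^2\le C\Theta^2\,\widehat{\mathcal E}\qquad\text{for all }K'\in\mathcal K. \tag{13}
$$

Let $\rho_i(v)$ be the same norm of $\sum_kv_kA_{ik}$. It does not depend on the network. Equation (5) and the triangle inequality give

$$
\big|R_i(K')-\rho_i(K'_i-K_i)\big|\le\pi_i(K'). \tag{14}
$$

**Proof of Theorem 1(a).** We use the matrix Chernoff bound [19]. If $M$ independent, identically distributed positive semidefinite $n\times n$ matrices have norm at most $b$ and mean at least $\gamma I$, their average is at least $\gamma I/2$ except with probability $ne^{-M\gamma/(8b)}$.

Since $A_{ik}=\langle\mathbb E[S_i\times S_k|y]\rangle_x$ has length at most one, the quadratic form $\rho_i^2$ is such an average with $n,b\le N$. By Eq. (12) and a union bound, $\rho_i(v)^2\ge\gamma|v|^2/2$ for all $i$ and $v$, except with probability $N^2e^{-M\gamma/(8N)}\le\delta$.

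Write $R$ and $\pi$ for the vectors with entries $R_i$ and $\pi_i$. On this event, Eq. (14) and minimality give

$$
\sqrt{\gamma/2}\,\|\widehat K-K\|_F\le\|R(\widehat K)\|+\|\pi(\widehat K)\|\le\|\pi(K)\|+\|\pi(\widehat K)\| .
$$

Equation (13) yields Eq. (7).

**Proof of Theorem 1(b).** Set $\mu^2=\gamma/(16d)$. The matrix entries of $\rho_i^2$ are averages of variables in $[-1,1]$. By Hoeffding's inequality they all lie within $\mu^2$ of their means, except with probability $2N^3e^{-M\mu^4/2}\le\delta$. On this event $\rho_i(v)^2\ge\gamma|v|^2-\mu^2\|v\|_1^2$, and so

$$
\rho_i(v)+\mu\|v\|_1\ge\sqrt\gamma\,|v| .
$$

Let $D=\widehat K-K$. Sparsity of $K$ gives $\|\widehat K_i\|_1-\|K_i\|_1\ge\|D_i\|_1-2\sqrt d\,|D_i|$. Comparing the objective at $\widehat K$ and $K$ and using Eq. (14),

$$
\frac{\sqrt\gamma}2\sum_i|D_i|\le\sum_i\Big[\rho_i(D_i)+\mu\|D_i\|_1-2\mu\sqrt d\,|D_i|\Big]\le\sum_i\big[\pi_i(K)+\pi_i(\widehat K)\big].
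$$

By Eq. (13), the right side is at most $C\Theta(N\widehat{\mathcal E})^{1/2}$. This is Eq. (8).

## S3. Coupling Error under Spherical Noise

We prove Eq. (10). Write $p=p^K$, $p'=p^{K'}$, $D=K-K'$, and

$$
f_i=S_i\times(DS)_i,\qquad g_i=S_i\times(K'S)_i,\qquad F=\mathbb E_p\|f\|^2 .
$$

Then $L\log p'=g$ and $L\log p=g+f$. Put $H=p_t/p_t'$ and $\epsilon_i^2=\mathbb E_{p_t}|L_i\log H|^2$. Since $|L_i\varphi|=|\nabla_i\varphi|$ on the sphere, the expectation in Eq. (10) is $\mathcal E=\sum_i\epsilon_i^2$. By Eq. (9) it suffices to show that $F\le Cd\,\Theta^3\mathcal E$.

**An interpolating process.** We use Föllmer's change of measure [20]. Let $P_r=e^{r\Delta/2}$. Start Brownian motion $(X_r)_{0\le r\le t}$ from $p'$ and reweight its paths by $H(X_t)$. Under the new law, $X_r$ has density $p'_r\,P_{t-r}H$, so $X_t\sim p_t$. The generator is $\frac12\Delta+b_r\cdot L$, with $b_r=L\log P_{t-r}H$.

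Rotations commute with $P_r$, so Cauchy–Schwarz gives

$$
\mathbb E|b_{r,i}(X_r)|^2=\int p_r'\,\frac{|P_{t-r}L_iH|^2}{P_{t-r}H}\le\int p_r'\,P_{t-r}\frac{|L_iH|^2}{H}=\epsilon_i^2. \tag{15}
$$

Let $\alpha(r)=\mathbb E|X_{r,i}-X_{0,i}|^2$. Applying the generator to $2-2X_{0,i}\cdot X_{r,i}$ gives $\alpha'\le2+2\epsilon_i\sqrt\alpha$. Hence $\sup_r\alpha\le4t+4t^2\epsilon_i^2$.

Now draw $S$ from the posterior of $p$ given $y=X_t$. Then $S\sim p$ and $\mathbb E|S_i-X_{t,i}|^2=2(1-e^{-t})$. For each $r\le t$, the displacement $\zeta_i=|X_{r,i}-S_i|$ therefore obeys

$$
\mathbb E\zeta_i^2\le C(t+t^2\epsilon_i^2). \tag{16}
$$

**A polynomial test function.** Define

$$
G=\sum_i(L_i\cdot f_i+f_i\cdot g_i)=-2\,S\cdot DS+f\cdot g .
$$

For any smooth positive density $\nu$, integration by parts gives $\int G\nu=\int f\cdot(g-L\log\nu)\,\nu$. In particular $\mathbb E_pG=-F$ and $\mathbb EG(X_0)=-\mathbb E[(f\cdot b_0)(X_0)]$.

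Because $G$ is a polynomial, the heat flow can be run backward on it. The operator $P_r^{-1}$ multiplies $S_i$ by $e^r$ and $S_iS_i^{\mathsf T}-I/3$ by $e^{3r}$. Expand $f\cdot g=\sum_{i,j,k}D_{ij}K'_{ik}S_j^{\mathsf T}\Pi_iS_k$ and treat $j=k$ separately. Up to an additive constant, $G_r=P_r^{-1}G$ equals

$$
-2e^{2r}S\cdot DS+e^{5r}f\cdot g-\tfrac23(e^{5r}-e^{2r})\,DS\cdot K'S
+(e^{5r}-e^{6r})\sum_{i,j}D_{ij}K'_{ij}(S_i\cdot S_j)^2. \tag{17}
$$

We have $\mathbb EG_t(X_t)=\mathbb E_pG=-F$ and $\frac{d}{dr}\mathbb EG_r(X_r)=\mathbb E[(b_r\cdot LG_r)(X_r)]$. Integrating in $r$ and using Eq. (15),

$$
F\le\sqrt{\mathcal E}\,\Big[\big(\mathbb E\|f(X_0)\|^2\big)^{1/2}+t\sup_{r\le t}\big(\mathbb E\|LG_r(X_r)\|^2\big)^{1/2}\Big]. \tag{18}
$$

**Gradient bound.** Put $a_i=\sum_j|D_{ij}|$ and $w_i=a_i^2+\sum_j|D_{ij}|a_j$. Each row of $D$ has at most $2d$ nonzero entries, so by Eq. (9)

$$
w_i\le8\lambda^2,\qquad\sum_iw_i=2\|a\|^2,\qquad\|a\|^2\le8d\Lambda F. \tag{19}
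$$

Differentiating $f\cdot g=\sum_i(DS)_i^{\mathsf T}\Pi_i(K'S)_i$ gives

$$
|L_j(f\cdot g)|\le\sum_i|D_{ij}||g_i|+\sum_i|K'_{ij}||f_i|+\lambda|f_j|+a_j|g_j| .
$$

Also $L(S\cdot DS)=2f$. The last two terms of Eq. (17) have prefactors bounded by $Ct$, multiplying functions whose gradients have norm at most $C\lambda\|a\|$. Hence, at every configuration,

$$
\|LG_r\|^2\le C\Big(\Lambda^2\|f\|^2+\sum_iw_i|g_i|^2+t^2\lambda^2\|a\|^2\Big). \tag{20}
$$

**Closing the estimate.** Let $Y=d\,\Theta F+\Theta^2\mathcal E$. The bound $|f_i(X_r)-f_i(S)|\le\sum_j|D_{ij}|(\zeta_i+\zeta_j)$ implies $\|f(X_r)-f(S)\|^2\le2\sum_iw_i\zeta_i^2$. Equations (16) and (19) then give

$$
\mathbb E\|f(X_r)\|^2\le C\big(F+t\|a\|^2+t^2\lambda^2\mathcal E\big)\le CY .
$$

For $g$ we use $g_i(S)=L_i\log p(S)-f_i(S)$ together with

$$
\mathbb E_p|L_i\log p|^2=-\mathbb E_p\Delta_i\log p\le2\lambda,\qquad
|g_i(X_r)-g_i(S)|^2\le2\lambda\sum_j|K'_{ij}|(\zeta_i^2+\zeta_j^2).
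$$

Equations (16) and (19) now give

$$
\sum_iw_i\,\mathbb E|g_i(X_r)|^2\le C\big(\lambda\|a\|^2+\lambda^2F+t\lambda^2\|a\|^2+t^2\lambda^4\mathcal E\big)\le C\Lambda^2Y .
$$

By Eq. (20), $\mathbb E\|LG_r(X_r)\|^2\le C\Lambda^2Y$. Equation (18) becomes

$$
F^2\le C\Theta^2\mathcal EY=C\big(d\,\Theta^3\mathcal EF+\Theta^4\mathcal E^2\big).
$$

Solving this quadratic inequality gives $F\le Cd\,\Theta^3\mathcal E$, as required.

## S4. Finitely Many Snapshots under Spherical Noise

Since $L_i$ commutes with $P_t$, the rotated score $\sigma_i^K=L_i\log p_t^K$ equals $\mathbb E[S_i\times(KS)_i|y]$. Differences of $\sigma$ and of $s$ have equal norms.

A derivative with respect to $K$ in direction $U$ either replaces $K$ by $U$ in the integrand or inserts a posterior covariance with $\sum_{i<j}U_{ij}S_i\cdot S_j$. For $\|U\|_F\le1$ that sum is bounded by $N/2$. Thus the first and second derivatives of $\sigma^K(y)$ are bounded by $\Omega=C\Lambda N^{5/2}$, uniformly in $y$ and $K\in\mathcal K$.

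The function

$$
Q_{U,K'}(y)=\Big\|\int_0^1\partial_U\sigma^{K+r(K'-K)}(y)\,dr\Big\|^2
$$

therefore lies in $[0,\Omega^2]$ and is $C\Omega^2$-Lipschitz in $(U,K')$. Restrict to pairs with $K'\in\mathcal K_d\setminus\{K\}$ and $U=(K'-K)/\|K'-K\|_F$. There $Q=\|s^{K'}-s^K\|^2/\|K'-K\|_F^2$, and Eq. (10) gives $\mathbb EQ\ge\kappa=1/(Cd\,\Gamma)$.

This set of pairs has a net of mesh $c\kappa/\Omega^2$ with at most $\exp[CN^2\log(\Omega/\kappa)]$ points. At each point, Chernoff's bound makes the empirical mean of $Q$ at least $\kappa/2$, except with probability $e^{-M\kappa/(8\Omega^2)}$. So if

$$
M\ge C\,\frac{\Omega^2}{\kappa}\Big[N^2\log\frac\Omega\kappa+\log\frac1\delta\Big],
$$

the empirical mean is at least $\kappa/4$ for all pairs, with probability at least $1-\delta$.

By minimality and the triangle inequality, the empirical mean of $\|s^{\widehat K}-s^K\|^2$ is at most $4\widehat{\mathcal E}$. Hence $\|\widehat K-K\|_F^2\le16\widehat{\mathcal E}/\kappa$, which completes Theorem 2.

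## S5. Lower Bound from a Single Bond

Let $K$ have the single bond $K_{12}=\lambda$, and let $K'$ have $K'_{12}=\lambda-\eta$. Put $u=1-S_1\cdot S_2$. Under $p=p^K$ this is an exponential variable of rate $\lambda$ truncated to $[0,2]$. Writing $\|\cdot\|_k$ for $L^k$ norms under the joint law of $(S,y)$, we have $\|u\|_k\le C/\Lambda$ for $k\le8$.

The derivative $\partial_\lambda s^K=-\nabla\mathbb E[u|y]$ is bounded at fixed $t$. By dominated convergence and the symmetry of the two sites,

$$
\lim_{\eta\to0}\eta^{-2}\,\mathbb E_{p_t^K}\|s^K-s^{K'}\|^2=2\,\|\nabla_1\mathbb E[u|y]\|_2^2 .
$$

We show that

$$
\|\nabla_1\mathbb E[u|y]\|_2^2\le C/\Gamma. \tag{21}
$$

**Weak noise, $t\lambda\le1$.** Here $\Gamma\le C\Lambda$. Both noise kernels are invariant under a joint rotation of $S_1$ and $y_1$, which gives

$$
y_1\times\nabla_1\mathbb E[u|y]=\mathbb E[L_1u|y]-\lambda\,\mathrm{Cov}(u,L_1u\,|\,y).
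$$

Since $|L_1u|^2\le2u$, the right side has $L^2$ norm at most $C\Lambda^{-1/2}$. This proves Eq. (21) for spherical noise.

For Gaussian noise it bounds the tangential part of the gradient on $|y_1|\ge1/2$. For the rest, use $\nabla_1\mathbb E[u|y]=\mathrm{Cov}(u,S_1|y)/t$. With $\hat y_1=y_1/|y_1|$ we have $0\le1-\hat y_1\cdot S_1\le2|y_1-S_1|^2$, so the radial part has norm at most $C\|u\|_4$. The event $|y_1|<1/2$ has probability at most $Ct^4$. By Hölder's inequality it also contributes at most $C\|u\|_4\le C/\Lambda$.

**Strong noise, $t\lambda\ge1$.** Here $\Gamma\le Ct^3\lambda^4$. Let $q(S_1,y_1)$ be the single-site noise kernel. The identity $\Delta_1p=[\lambda^2u(2-u)-2\lambda(1-u)]\,p$ and integration by parts give

$$
\mathbb E[u|y]=\frac1\lambda+\mathbb E[\psi|y],\qquad
\psi=\frac{\chi}{2\lambda^2}+\frac{u^2}2-\frac u\lambda,\qquad \chi=\frac{\Delta_{S_1}q}{q}.
$$

For both kernels,

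$$
\|\nabla_{y_1}\log q\|_4\le Ct^{-1/2},\qquad\|\chi\|_4\le Ct^{-1},\qquad\|\nabla_{y_1}\chi\|_2\le Ct^{-3/2}.
$$

For Gaussian noise these follow from $\chi=|S_1\times y_1|^2/t^2-2S_1\cdot y_1/t$. For spherical noise, $\chi=\Delta_{y_1}q/q$. They then follow from the compact-manifold estimate $|\nabla^k\log q|\le C_k(\mathrm{dist}/t+t^{-1/2})^k$ on bounded time intervals [21], and from the Brownian moment bounds $\|\mathrm{dist}\|_k\le C_k\sqrt t$.

Finally, $\nabla_1\mathbb E[\psi|y]=\mathbb E[\nabla_{y_1}\psi|y]+\mathrm{Cov}(\psi,\nabla_{y_1}\log q\,|\,y)$. Its $L^2$ norm is at most $C\lambda^{-2}t^{-3/2}$, which proves Eq. (21).

**Proof of Theorem 3.** Give the procedure the network $s_\theta=s^{K'}$. If the snapshots come from $K'$, then $\mathcal E=0$, so it returns $K'$ with probability at least $2/3$. As $\eta\to0$, the laws of $M$ snapshots under $K$ and $K'$ merge in total variation. For small $\eta$ it therefore returns $K'$ with probability at least $1/2$ under $K$ as well.

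That event must intersect the event, of probability at least $2/3$, on which the guarantee for $K$ holds. Thus $2\eta^2\le\Gamma'\,\mathbb E_{p_t^K}\|s^K-s^{K'}\|^2$. Letting $\eta\to0$ and using Eq. (21) gives $\Gamma'\ge c\,\Gamma$.
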